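\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RSM}{\textsc{Robust Submodular Minimizer}}

\title{A Short Proof of the Complexity Classification\\ of Submodular Minimization under Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ submodular functions on a ground set $V$ and an integer $d$, the \RSM{} problem asks for a set that lies within Hamming distance $d$ of some minimizer of each function. Kakimura and Schlotter proved that the problem is
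\begin{itemize}
\item polynomial for $k\le 2$ and $\NP$-hard for every fixed $k\ge 3$;
\item polynomial for $d=0$ and $\NP$-hard for every fixed $d\ge 1$;
\item fixed-parameter tractable in the pair $(k,d)$.
\end{itemize}
They also settled the case of functions with few minimizers. We give a short, self-contained proof of this classification. Each hardness result comes directly from satisfiability or \textsc{Clique}, and the algorithms need only submodular minimization, flows and bipartite matchings. When one function has polynomially many minimizers, the simpler algorithm is also faster: the dependence on $d$ drops from $2^{O(d^2)}$ to $(2d+2)^d$. Under the Exponential Time Hypothesis, this cannot be improved to $2^{o(d\log d)}$.
\end{abstract}

\section{Introduction}

Suppose that an $(s,t)$-cut must be chosen before we learn which of $k$ directed graphs it will be used in. Once the graph is known, we may move $d$ vertices across the cut, and the result has to be a minimum cut. Replacing the cut functions by arbitrary submodular functions gives the following problem of Kakimura and Schlotter~\cite{KS}. We write $[k]=\{1,\dots,k\}$, and $\sd$ denotes symmetric difference.

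\begin{center}
\fbox{\parbox{0.92\linewidth}{
\RSM:\\[3pt]
\begin{tabular}{@{}lp{0.85\linewidth}@{}}
Input: & Submodular functions $f_1,\dots,f_k\colon 2^V\to\mathbb{R}$ and an integer $d\ge 0$.\\
Task: & Find $X\subseteq V$ such that every $f_i$ has a minimizer $Y_i$ with $|X\sd Y_i|\le d$, or report that there is none.
\end{tabular}}}
\end{center}

We call such a set $X$ a \emph{solution}, and we let $\LL_i$ denote the family of minimizers of $f_i$. The notation $O^*(\cdot)$ suppresses factors polynomial in the input size.

\subsection{Contributions and Techniques}

Our purpose is to give a simple proof of the following classification.

\begin{theorem}[Kakimura and Schlotter~\cite{KS}]\label{thm:main}
\RSM{} is
\begin{enumerate}
\item[\textup{(1)}] polynomial for $k\le2$, and $\NP$-hard for every fixed $k\ge3$, even if all functions but one have a unique minimizer;
\item[\textup{(2)}] polynomial for $d=0$, and $\NP$-hard for every fixed $d\ge1$;
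\item[\textup{(3)}] fixed-parameter tractable with parameter $(k,d)$;
\item[\textup{(4)}] $\Wone$-hard with parameter $k$, even if $|\LL_1|=1$ and $|\LL_i|\le|V|$ for all $i$;
\item[\textup{(5)}] solvable in time $O^*(|\LL_1|\,g(d))$ for a computable function $g$.
\end{enumerate}
The hardness statements hold for cut functions of directed graphs.
\end{theorem}

We describe each $\LL_i$ by \emph{all} the literals and implications that its members satisfy. A set is then at distance more than $d$ from $\LL_i$ exactly when it violates $d+1$ of them on disjoint variables. Thus a distance constraint is a conjunction of clauses of length at most $2d+2$. This view shortens two parts of the proof.
\begin{itemize}
\item Hardness for all $d\ge1$ follows by splitting each clause of a formula in two (Theorem~\ref{thm:d}). The proof in~\cite{KS} takes three reductions and an intermediate separation problem.
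\item Part (5) becomes the usual local search for satisfiability: find a false clause and flip one of its variables (Theorem~\ref{thm:anchor}). The inner guessing loop of~\cite{KS} and its invariant are no longer needed, and $g(d)$ improves from $2^{O(d^2)}$ to $(2d+2)^d$.
\end{itemize}
It also gives a matching lower bound (Proposition~\ref{prop:eth}). Under the Exponential Time Hypothesis (ETH), this answers in the negative the question in~\cite{KS} whether $g$ can be single-exponential.

For hardness in $k$, we express \textsc{Clique} by requiring that a set contain exactly half of certain other sets. One such requirement suffices for $k=3$ (Theorem~\ref{thm:k}), so we do not need Bonsma's theorem on balanced minimum cuts~\cite{Bonsma}. Several of them give part (4) (Theorem~\ref{thm:w1}). There, three one-line distance formulas replace the four types of gadgets and nine claims of~\cite{KS}.

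For the polynomial cases and part (3) we claim only a shorter presentation. The network and the midpoint argument in Section~\ref{sec:alg} are from~\cite{KS}. The branching is that of Kratsch et al.~\cite{Kratsch}, which~\cite{KS} uses as a black box; we run it directly on the network and prove it in full.

\subsection{Related Work}

We know of no proof of Theorem~\ref{thm:main} other than that of~\cite{KS}; our comparisons refer to its arXiv version. The min-sum variant was solved earlier, with a similar network, by Kakimura et al.~\cite{KKKO}. Our Lemmas~\ref{lem:repair} and~\ref{lem:konig} are lattice versions of facts from monotonicity testing, where the distance to monotonicity is measured by vertex covers and matchings of violated pairs; see Fischer et al.~\cite{Fischer}. The case $S=\emptyset$ of Lemma~\ref{lem:repair} is a form of Birkhoff's theorem~\cite{Birkhoff}.

When every $\LL_i$ is a singleton, the problem is binary \textsc{Closest String}. When every $\LL_i$ is a subcube, it is binary \textsc{Closest String with Wildcards}, which can express clauses and is $\NP$-hard for $d=2$, but is polynomial for $d=1$~\cite{HR,KFN}. Our reduction reaches $d=1$ by using one implication per clause. The local search in Section~\ref{sec:anchor} follows those for satisfiability~\cite{Dantsin} and \textsc{Closest String}~\cite{Gramm}.

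Our reductions from \textsc{Clique} combine known devices. Pinning a solution between two distant sets (Observation~\ref{obs:pin}), and spending distance on pinned elements, are taken from~\cite{KS}. Doubling the coordinates goes back to Frances and Litman~\cite{FL}. Counting vertices and edges in one number is the classical encoding for precedence-constrained knapsack; see~\cite{JN}. Testing adjacency with a Sidon set is also standard, and ours is a variant of the construction of Erd\H{o}s and Tur\'an~\cite{ET}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Rules and Cuts}
Let $s,t\notin V$. A \emph{rule} is a directed edge $uv$ with $u\in V\cup\{s\}$, $v\in V\cup\{t\}$ and $u\ne v$. Its \emph{support} is $\{u,v\}\cap V$, and rules are \emph{disjoint} if their supports are pairwise disjoint. A set $X\subseteq V$ \emph{violates} a rule if the edge leaves $X\cup\{s\}$, and \emph{satisfies} it otherwise. If we read $X$ as a truth assignment, then for $u,v\in V$ the rules $sv$, $ut$ and $uv$ are the literal $v$, the literal $\neg u$ and the implication $\neg u\vee v$.

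For a set of rules, the number violated by $X$ is the $(s,t)$-cut function of the directed graph that they form, and is submodular. If some set satisfies all the rules, then the minimizers of this function are exactly the sets that do so.

\paragraph*{Distributive Lattices}
A \emph{lattice} is a non-empty family $\LL\subseteq2^V$ closed under union and intersection. We put $\dist(X,\LL)=\min_{Y\in\LL}|X\sd Y|$. A rule is \emph{valid} for $\LL$ if every member of $\LL$ satisfies it. Note that $st$ is never valid.

\begin{lemma}\label{lem:repair}
Let $\LL$ be a lattice and $Z,S\subseteq V$. Some $Y\in\LL$ has $Y\sd Z\subseteq S$ if and only if $S$ meets the support of every valid rule that $Z$ violates.
\end{lemma}

\begin{proof}
Necessity holds because $Y$ satisfies these rules. For sufficiency, let $A=(Z\setminus S)\cup\{s\}$ and $B=(V\setminus(Z\cup S))\cup\{t\}$. For $u\in A$ and $v\in B$, the rule $uv$ is violated by $Z$ and its support misses $S$. Hence it is not valid, and some $Y_{uv}\in\LL$ violates it. The set $Y=\bigcup_{u\in A}\bigcap_{v\in B}Y_{uv}$ lies in $\LL$, contains $A\setminus\{s\}$ and avoids $B$. So it agrees with $Z$ outside $S$.
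\end{proof}

Taking $S=\emptyset$, we see that a lattice consists of the sets that satisfy its valid rules. In a reduction we may therefore specify $\LL_i$ by a satisfiable set of rules, or by listing the members of a lattice. Either way, we get a cut function with these minimizers in polynomial time.

\paragraph*{Submodular Function Minimization}
A function $f\colon 2^V\to\mathbb R$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y$. By this inequality, its minimizers form a lattice. Given a value oracle, $f$ can be minimized in polynomial time~\cite{Orlin}.

A rule is valid for the minimizers of $f$ exactly when the minimum of $f$ over the sets violating it exceeds $\min f$. This test is a submodular minimization with at most two elements fixed. (If the lattice is given by rules, as in the compact representation used in~\cite{KS}, the test is a 2-SAT query.) Our algorithms may thus assume that all valid rules of each $\LL_i$ are known.

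\paragraph*{Parameterized Complexity}
We follow the terminology of~\cite{Cygan}. We use that \textsc{3-SAT} is $\NP$-hard, and that \textsc{Clique}, which asks whether a graph has $q$ pairwise adjacent vertices, is $\NP$-hard and is $\Wone$-hard with parameter $q$.

\section{Algorithms for small $k$ or $d$}\label{sec:alg}

The algorithms of this section share one network. Its vertices are $s$, $t$, and copies $v^0,v^1,\dots,v^k$ of every $v\in V$. For each $i\in[k]$ it has
\begin{itemize}
\item \emph{hard} edges of infinite capacity: the valid rules of $\LL_i$, placed on the $i$-th copy of $V$;
\item \emph{soft} edges $v^0v^i$ and $v^iv^0$ of capacity $1$ and \emph{colour} $i$, for every $v\in V$.
\end{itemize}
A \emph{cut} is a vertex set containing $s$ but not $t$. It amounts to a tuple $(X,Y_1,\dots,Y_k)$ of subsets of $V$, one for each copy. No hard edge leaves it if and only if $Y_i\in\LL_i$ for all $i$, and exactly $|X\sd Y_i|$ edges of colour $i$ leave it. Call a cut \emph{good} if no hard edge and at most $d$ edges of each colour leave it. The solutions are then precisely the sets $X$ of the good cuts.

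\subsection{Polynomial-time algorithms}

\begin{theorem}\label{thm:poly}
\RSM{} is polynomial if $d=0$ or $k\le2$.
\end{theorem}

\begin{proof}
For $d=0$, the good cuts are those of capacity $0$. For $k=1$, any minimizer is a solution. For $k=2$, compute a minimum cut $(X,Y_1,Y_2)$. If its capacity exceeds $2d$, no cut is good. Otherwise $|Y_1\sd Y_2|\le|X\sd Y_1|+|X\sd Y_2|\le 2d$. Split $Y_1\sd Y_2$ into two parts $D_1,D_2$ of size at most $d$. Then $Y_1\sd D_1=Y_2\sd D_2$ is a solution.
\end{proof}

\subsection{FPT algorithm for parameter $(k,d)$}

\begin{theorem}\label{thm:fpt}
\RSM{} can be solved in time $O^*(2^{k^3d^2})$.
\end{theorem}

\begin{proof}
As in~\cite{Kratsch}, we branch by making soft edges hard. Compute a minimum cut, of capacity $\lambda$. Reject if $\lambda>kd$, and return the cut if it is good. Otherwise, the max-flow min-cut theorem gives $s$--$t$ paths $P_1,\dots,P_\lambda$ that share no soft edge. Branch over all choices of sets $A_1,\dots,A_k\subseteq[\lambda]$ of size at most $d$. In each branch, harden the edges of colour $i$ on $P_j$ whenever $j\notin A_i$, and recurse.

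Hardening creates no good cut. Conversely, a good cut stays good in the branch where each $A_i$ lists the paths that leave it by an edge of colour $i$. So the branching is correct.

In any branch, every $P_j$ leaves every cut, so the minimum capacity is at least $\lambda$. If a cut has capacity exactly $\lambda$, then its leaving edges are one soft edge from each $P_j$. At most $|A_i|\le d$ of them have colour $i$, so the cut is good. Hence a recursive call branches again only if $\lambda$ has increased. Since $1\le\lambda\le kd$ whenever we branch, the search tree has depth at most $kd$, and each node has at most $2^{k\lambda}\le2^{k^2d}$ children.
\end{proof}

\section{$\NP$-hardness for constant values of $k$ or $d$}

\subsection{$\NP$-hardness for a constant $d\ge1$}

We first show how a distance constraint expresses a clause.

\begin{observation}\label{obs:clause}
Let $\LL$ consist of the sets that satisfy $d+1$ given disjoint rules, none of which is $st$. Then $\dist(X,\LL)\le d$ if and only if $X$ satisfies at least one of these rules.
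\end{observation}

\begin{proof}
Repairing a violated rule takes one flip in its support, which affects no other rule. So $\dist(X,\LL)$ is the number of given rules that $X$ violates.
\end{proof}

\begin{theorem}\label{thm:d}
\RSM{} is $\NP$-hard for every fixed $d\ge1$.
\end{theorem}

\begin{proof}
Satisfiability is $\NP$-hard for clauses with exactly $2d+1$ literals on distinct variables: start from \textsc{3-SAT}, and repeatedly replace a short clause $C$ by $C\vee z$ and $C\vee\neg z$ with $z$ new.

Write each clause as $A\vee\ell\vee B$, where $\ell$ is a literal and $A,B$ have $d$ literals each. Let $w$ be the literal of a new variable with the same sign as $\ell$. Replacing the clause by
\[
A\vee w \qquad\text{and}\qquad (\neg w\vee\ell)\vee B
\]
gives an equisatisfiable formula. As $\neg w$ and $\ell$ have opposite signs, $\neg w\vee\ell$ is a single rule. So each new clause is a disjunction of $d+1$ disjoint rules, and Observation~\ref{obs:clause} turns it into a lattice $\LL_i$. The solutions of the resulting instance are exactly the satisfying assignments.
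\end{proof}

\subsection{$\NP$-hardness for a constant $k\ge3$}

Two sets at distance $2r$ leave little freedom to a set within distance $r$ of both.

\begin{observation}\label{obs:pin}
Suppose that $|X\sd Y|\le r$ and $|X\sd Y'|\le r$, and that $D\subseteq Y\sd Y'$ has size $2r$. Then both distances equal $r$, and $X$ agrees with $Y$ and $Y'$ outside $D$.
\end{observation}

\begin{proof}
Each element of $D$ contributes $1$ to $|X\sd Y|+|X\sd Y'|$, which is at most $2r$.
\end{proof}

\begin{theorem}\label{thm:k}
\RSM{} is $\NP$-hard for every fixed $k\ge3$, even if all functions but one have a unique minimizer.
\end{theorem}

\begin{proof}
Let $(G,q)$ be an instance of \textsc{Clique} with at least $q$ vertices and with $m\ge\binom q2$ edges. Let $U=(V(G)\times[m+1])\cup E(G)$. Call a subset of $U$ \emph{closed} if it equals $(K\times[m+1])\cup F$ for a subgraph $(K,F)$ of $G$. The closed sets are defined by rules: the copies of a vertex imply each other, and an edge implies the copies of its ends. A closed set has size $|K|(m+1)+|F|$ with $|F|\le m$. Therefore $G$ has a $q$-clique if and only if some closed set has size
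\[
\tau=q(m+1)+\tbinom q2.
\]

Put $d=|U|\ge\tau$, and take new disjoint sets $P,Q,R$ of sizes $d-\tau$, $\tau$ and $d$. Let $W=U\cup P\cup Q$, so that $|W|=2d$. On the ground set $V=W\cup R$, define
\[
\LL_1=\{\emptyset\},\qquad \LL_2=\{W\},\qquad \LL_3=\{Y\cup P\cup R: Y\text{ is closed}\}.
\]
Here $\LL_3$ is given by the rules above and by literals fixing $P$, $Q$ and $R$.

By Observation~\ref{obs:pin}, a set $X$ is within distance $d$ of both $\emptyset$ and $W$ if and only if $X\subseteq W$ and $|X|=d$. Such a set is at distance $d+|X\sd(Y\cup P)|$ from $Y\cup P\cup R$. Hence the solutions are the sets $Y\cup P$ with $Y$ closed and $|Y|=\tau$. For $k>3$, add copies of $\LL_1$.
\end{proof}

\section{Polynomially many minimizers}

Parts (1)--(3) of Theorem~\ref{thm:main} are now proved. We turn to parts (4) and (5).

\subsection{Few minimizers for each function: $\Wone$-hardness for $k$}

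\begin{theorem}\label{thm:w1}
\RSM{} is $\Wone$-hard with parameter $k$, even if $|\LL_1|=1$ and every $\LL_i$ is a chain with at most $|V|$ members.
\end{theorem}

\begin{proof}
Let $(G,q)$ be an instance of \textsc{Clique} with vertex set $[n]$, at least one edge, and $q\ge2$. Label each vertex $v$ by $a_v=3nv^2+v$, and put $N=a_n$. The sum $a_u+a_v$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$.

\medskip\noindent\textbf{Encoding a clique by sizes.}
Let $W$ be the disjoint union of the following linearly ordered \emph{blocks}:
\begin{itemize}
\item for $i\in[q]$, a block $W_i$ of size $N$, with \emph{allowed sizes} $a_v$ for $v\in[n]$;
\item for $1\le i<j\le q$, a block $W_{ij}$ of size $2N$, with allowed sizes $2N-a_u-a_v$ for $uv\in E(G)$.
\end{itemize}
For a block $B$, let $\CC_B$ be the chain of its initial segments of allowed size. Call each set $W_i\cup W_j\cup W_{ij}$ a \emph{test}; it has size $4N$. Then $G$ has a $q$-clique if and only if some $Z\subseteq W$ satisfies
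\begin{equation}\label{eq:Z}
Z\cap B\in\CC_B\ \text{ for every block }B,\qquad |Z\cap T|=|T|/2\ \text{ for every test }T.
\end{equation}
Indeed, the first condition selects a vertex $v_i$ for each $i$ and an edge $uv$ for each $i<j$. The second says that $a_{v_i}+a_{v_j}=a_u+a_v$, that is, that this edge is $v_iv_j$.

\medskip\noindent\textbf{The instance.}
Let $d=|W|$, and let $V$ consist of three disjoint copies of $W$. We write a subset of $V$ as a triple of subsets of $W$, and a bar denotes the complement in $W$. For each test $T$ we take the two singleton lattices
\[
\{(\overline T,\emptyset,\emptyset)\}\qquad\text{and}\qquad\{(T,W,\emptyset)\},
\]
and for each block $B$ we take the two chains
\[
\{(Y\cup\overline B,\,Y,\,B):Y\in\CC_B\}\qquad\text{and}\qquad\{(Y,\,Y\cup\overline B,\,B):Y\in\CC_B\}.
\]
These are $k=2q^2$ lattices with at most $d+1\le|V|$ members each, and they can be listed in polynomial time.

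\medskip\noindent\textbf{Correctness.}
Let $X=(X_1,X_2,X_3)$ be a solution. The two sets of a test differ on all $2d$ elements of the first two copies, so $X_3=\emptyset$ by Observation~\ref{obs:pin}. Now fix a block $B$, and take from each of its two chains a member within distance $d$ of $X$. The third copy contributes $|B|$ to both distances. So on the first two copies, both members are within distance $|\overline B|$ of $X$. They also differ from each other on both copies of $\overline B$. By Observation~\ref{obs:pin}, applied within the first two copies, $X$ agrees with them on both copies of $B$. Thus $X_1\cap B=X_2\cap B$. As the blocks cover $W$, every solution has the form $(Z,Z,\emptyset)$.

For any $Z\subseteq W$, the distances from $(Z,Z,\emptyset)$ to the two sets of a test $T$ are
\[
d-|T|+2|Z\cap T|\qquad\text{and}\qquad d+|T|-2|Z\cap T|,
\]
and its distance to the member indexed by $Y$ in either chain of a block $B$ is
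\[
d+2\,|(Z\cap B)\sd Y|.
\]
Hence $(Z,Z,\emptyset)$ is a solution if and only if $Z$ satisfies~\eqref{eq:Z}.
\end{proof}

\subsection{Few minimizers for one function: FPT algorithm for $d$}\label{sec:anchor}

The next lemma shows that the clauses of Observation~\ref{obs:clause} are the only obstacles to being close to a lattice.

\begin{lemma}\label{lem:konig}
If $\LL$ is a lattice and $\dist(Z,\LL)>d$, then $Z$ violates $d+1$ disjoint valid rules, and these can be found in polynomial time.
\end{lemma}

\begin{proof}
Form a graph whose edges are the valid rules violated by $Z$, replacing each occurrence of $s$ or $t$ by a new leaf. The graph is bipartite, with the tails on one side and the heads on the other. Every new leaf has its neighbour in $V$, so some minimum vertex cover $S$ is contained in $V$. By Lemma~\ref{lem:repair}, $|S|\ge\dist(Z,\LL)>d$. By K\H{o}nig's theorem, a maximum matching has $|S|$ edges, and any $d+1$ of them will do.
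\end{proof}

\begin{theorem}\label{thm:anchor}
Given $Z\subseteq V$ and an integer $r\ge0$, we can find a solution within distance $r$ of $Z$, if there is one, in time $O^*((2d+2)^r)$. Consequently, \RSM{} can be solved in time $O^*(|\LL_1|\,(2d+2)^d)$.
\end{theorem}

\begin{proof}
For each $i$, use the matching computation of Lemma~\ref{lem:konig} to look for $d+1$ disjoint valid rules of $\LL_i$ that $Z$ violates. If there are none for any $i$, then $Z$ is a solution. Otherwise, fix such an $i$ and such rules. A solution $X$ is within distance $d$ of $\LL_i$, so it satisfies one of these rules. Hence $X$ differs from $Z$ on one of the at most $2d+2$ elements $v$ of their supports. Reject if $r=0$; otherwise recurse on $(Z\sd\{v\},\,r-1)$ for each such $v$.

For the second statement, run this search with $r=d$ from every $Z\in\LL_1$. To list $\LL_1$ in time $O^*(|\LL_1|)$, decide the elements one at a time. Lemma~\ref{lem:repair}, with $S$ the set of undecided elements, tells us whether a partial choice extends to a member of $\LL_1$.
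\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We add that the exponent $O(d\log d)$ is optimal.

\begin{proposition}\label{prop:eth}
Assuming ETH, \RSM{} cannot be solved in time $O^*(2^{o(d\log d)})$, even if $\LL_1=\{\emptyset\}$.
\end{proposition}

\begin{proof}
Lokshtanov, Marx and Saurabh~\cite{LMS} proved that, under ETH, no $2^{o(q\log q)}$-time algorithm decides whether a graph on $[q]\times[q]$ has a clique with one vertex in each row. Given such a graph with $q\ge2$, put $d=q$ and add an isolated vertex to each row. Let $V$ consist of all the vertices and of new elements $z_1,\dots,z_{d-1}$. Take $\LL_1=\{\emptyset\}$, and use Observation~\ref{obs:clause} to impose the following clauses:
\begin{itemize}
\item for each row, the disjunction of its $d+1$ vertices;
\item for any two distinct non-adjacent vertices $x,y$, the clause $\neg x\vee\neg y\vee z_1\vee\dots\vee z_{d-1}$.
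\end{itemize}
A solution has at most $d$ elements and meets all $d$ rows, so it contains one vertex from each row and no $z_j$. It is therefore a clique, and it avoids the added vertices because $q\ge2$. Conversely, every clique with one vertex in each row is a solution. The instance has size polynomial in $q$.
\end{proof}

\section{Conclusion}

Table~\ref{tab:summary} shows where each part of the classification is proved. The remaining cases tabulated in~\cite{KS} are immediate from known results on \textsc{Closest String}. That problem is $\NP$-hard~\cite{FL}, and its FPT algorithm for parameter $k$~\cite{Gramm} can be run on every tuple in $\LL_1\times\dots\times\LL_k$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Part & Restriction & Complexity & Reference\\ \hline
(1) & $k\le2$ & in $\mathsf P$ & Thm.~\ref{thm:poly}\\
(1) & fixed $k\ge3$ & $\NP$-hard & Thm.~\ref{thm:k}\\
(2) & $d=0$ & in $\mathsf P$ & Thm.~\ref{thm:poly}\\
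(2) & fixed $d\ge1$ & $\NP$-hard & Thm.~\ref{thm:d}\\
(3) & none & $O^*(2^{k^3d^2})$ & Thm.~\ref{thm:fpt}\\
(4) & $|\LL_i|\le|V|$ for all $i$ & $\Wone$-hard for $k$ & Thm.~\ref{thm:w1}\\
(5) & $|\LL_1|=|V|^{O(1)}$ & $O^*((2d+2)^d)$ & Thm.~\ref{thm:anchor}
\end{tabular}
\caption{The parts of Theorem~\ref{thm:main}.}
\label{tab:summary}
\end{table}

Under ETH, the dependence on $d$ in part (5) is now known up to a constant factor in the exponent. We do not know the best dependence on $(k,d)$ in part (3).

\end{document}
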